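# Linear Stability of a Black Hole in a Compactified Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravitational perturbations of the 4-dimensional Schwarzschild black hole with one compact spatial dimension. Frolov and Frolov conjectured that this solution is unstable. We prove that, for every value of the mass, it has no exponentially growing modes and its canonical energy is non-negative. No symmetry of the perturbation is assumed. The proof exchanges the roles of the horizon and the axis, and reduces all azimuthal numbers $m\neq0$ to $m=1$. We also show that the solution has no non-axisymmetric infinitesimal static deformations.

## I. Introduction

The basic 4-dimensional example of a black hole in a space with a compact direction is the periodic Schwarzschild solution of Myers [1] and of Korotkin and Nicolai [2]. It is a regular static vacuum solution with Kasner asymptotics. Up to scale it depends on one parameter $\mu=M/L\in(0,\pi)$, where $2\pi L$ is the period. Frolov and Frolov [3] described its horizon and called it the compactified Schwarzschild (CS) black hole. They observed that at fixed horizon area the mass has a maximum as a function of $L$. They conjectured an instability in which the compact dimension either unwraps or is swallowed, and proposed a perturbative test.

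Later work has made the question more pressing. Reiris [4] proved that a complete static vacuum black hole with compact horizon is Schwarzschild, is flat, or has the topology and asymptotics of a periodic solution. He asked whether those of the last type must be the known axisymmetric ones. Peraza and Reiris [5] showed that for $\mu>\pi/2$ the CS black hole cannot be put into stationary axisymmetric rotation, and suggested an instability of unknown nature. Ozuch [6] proved that the Riemannian CS metric has a negative mode. To our knowledge the Lorentzian stability problem has remained open, even in axial symmetry.

In this paper we solve it at the linear level for all $0<\mu<\pi$. We prove that the canonical energy is non-negative (Theorem 1) and that every growing mode is pure gauge (Theorem 2). The linearized version of Reiris's question is then answered for this solution.

Several of our tools are known. The canonical energy and its horizon gauge conditions are due to Hollands and Wald [7]. Prabhu and Wald [8] proved positivity of the kinetic energy for asymptotically flat black holes. Positivity in Weyl coordinates goes back to Brill [9], and was applied to axisymmetric perturbations of Kerr in [10,11]. The treatment of the conformal factor follows [12]. The main new steps are the reduction to $m=1$ and the use of displacements of the axis and of the horizon.

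The paper is organized as follows. Section II describes the background. Section III establishes positivity of the energy, and Section IV excludes growing modes. Section V discusses the results and their limits.

## II. 4-D compactified Schwarzschild black hole

### A. The metric and its dual

We set $L=1$ and $\alpha=\mu/\pi$. The CS metric is $-N^2dt^2+g$, where

$$g=\bar g+f^2d\phi^2,\qquad \bar g=e^{2\sigma}(d\rho^2+dz^2),\qquad N=e^U,\qquad f=\rho e^{-U},\tag{1}$$

$z$ has period $2\pi$, and [3]

$$U=\alpha\ln\rho-2\sum_{k\ge1}\frac{\sin k\mu}{\pi k}\cos(kz)\,K_0(k\rho).\tag{2}$$

The function $\sigma$ follows from Weyl's quadratures. The segment $|z|\le\mu$ of $\rho=0$ is the horizon $H$, and the rest is the axis $A$. Both are regular [1–3].

The slice $(\Sigma,g)$ of constant $t$ has boundary $H$ and satisfies

$$R=0,\qquad \Delta N=0,\qquad \nabla^2N=N\,{\rm Ric}.\tag{3}$$

Let $x$ be the distance from $H$ and $\nu=\partial_x$. Near $H$ one has $g=dx^2+q_x$, with $q_x$ even and $N=\kappa x+O(x^3)$ odd in $x$. Thus $\Sigma$ can be doubled across $H$. If $K$ is the Gaussian curvature of $H$, then ${\rm Ric}(\nu,\nu)=-K$ on $H$, and the surfaces of constant $x$ have mean curvature $Kx+O(x^3)$.

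At large $\rho$,

$$N\simeq\rho^\alpha,\qquad f\simeq\rho^{1-\alpha},\qquad e^\sigma\simeq{\rm const}\cdot\rho^{\alpha^2-\alpha},\tag{4}$$

with relative errors that are exponentially small together with their derivatives. Let $\ell$ be a smooth positive function equal to $\rho^{1-\alpha+\alpha^2}$ at large $\rho$. There the connection coefficients of the static orthonormal frame are $O(\ell^{-1})$, the curvature is $O(\ell^{-2})$, and $N/\ell\to0$.

With $\tau$ of period $2\pi/\kappa$, the metric

$$g_M=N^2d\tau^2+\bar g+f^2d\phi^2$$

is Ricci-flat on a smooth complete manifold $M$, in which $H$ and $A$ are 2-spheres. A slice of constant $\phi$ is a manifold $\hat\Sigma$ with boundary $A$, metric $\hat g=\bar g+N^2d\tau^2$ and lapse $f$. By (2), $\ln f$ is the potential with parameter $\pi-\mu$, shifted by $\pi$ in $z$. Hence $(\hat\Sigma,\hat g,f)$ is, up to scale, another CS black hole. We call it the *dual* and mark its quantities by hats.

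### B. Curvature of the horizon

We need the inequality $K>0$, which was obtained in [3] within an approximation. The horizon metric is $dz^2/(\kappa^2G)+G\,d\phi^2$ with $G=f^2|_H$, so $K=-\kappa^2G''/2$. An image rod centered at distance $d$ contributes the factor $(d-\mu)/(d+\mu)$ to $N^2$ at $\rho=0$. Therefore, with $y=z^2$,

$$\frac{G}{G(0)}=\Big(1-\frac y{\mu^2}\Big)\prod_{n\ge1}\frac{1-y/(2\pi n+\mu)^2}{1-y/(2\pi n-\mu)^2}.$$

The zeros and poles interlace. Each partial product thus has the form

$$1-cy-\sum_n \frac{r_ny}{(2\pi n-\mu)^2-y},\qquad c,\ r_n>0 .$$

In the limit, all Taylor coefficients of $G$ of positive order in $y$ are non-positive. The first one is strictly negative, because it is minus an alternating series with decreasing terms. The Taylor series converges on $|z|\le\mu$. Thus $G''<0$, and

$$K>0\quad\text{everywhere on }H.\tag{5}$$

### C. Conformal gauge on the orbit space

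The half-cylinder $\rho\ge0$ is mapped conformally onto the first quadrant by

$$\zeta^2=\frac{\sin[(z+i\rho-\mu)/2]}{\sin[(z+i\rho+\mu)/2]}.$$

The axis goes to real $\zeta$, the horizon to imaginary $\zeta$, and $\rho=\infty$ to the point $\zeta_0=e^{i\mu/2}$. Reflections in $A$ and $H$ complete the quadrant to the Riemann sphere with four punctures. This is the smooth surface in $M$ fixed by $(\tau,\phi)\to(-\tau,-\phi)$. Smooth fields on it that are even under a reflection lift to smooth rotationally invariant fields.

Let $\bar h$ be a real symmetric tensor with compact support in the open half-cylinder. We look for a vector field $X$ such that

$$\bar h+\mathcal L_X\bar g\ \text{ is pure trace},\qquad X={\rm const}\cdot\partial_\rho+{\rm const}\cdot\partial_z+O(e^{-\rho}).\tag{6}$$

We require $X$ to be even under the reflection in $H$, and either even or odd under the reflection in $A$.

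Extend $\bar h$ to the sphere with the same parities. The first condition in (6) prescribes $\partial X^\zeta/\partial\bar\zeta$. The Cauchy integral solves this equation on the sphere, and averaging over the reflections gives the required parities. The second condition holds if $X^\zeta(\zeta_0)=0$, since $e^{i(z+i\rho)}$ is a local coordinate at $\zeta_0$.

We may add a quadratic polynomial of the right parity to $X^\zeta$. With $a,b$ real, these are $a\zeta$ in the even case and $i(a+b\zeta^2)$ in the odd case. Since $\zeta_0^2=e^{i\mu}$ is not real, we obtain:

- **Even case.** Problem (6) is solvable provided $\bar h$ satisfies one real linear condition.
- **Odd case.** Problem (6) is always solvable.

## III. Energy of perturbations

### A. Kinetic energy

On $\Sigma$ the linearized scalar curvature and its adjoint are

$$R'h={\rm div\,div}\,h-\Delta\,{\rm tr}\,h-{\rm Ric}\cdot h,\qquad Bu=Su-g\Delta u,$$

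where $Su=\nabla^2u-u\,{\rm Ric}$. Put $Y_u=N\nabla u-u\nabla N$. Equations (3) give

$$\mathcal L_{Y_u}g=2NSu,\qquad {\rm div}\,Bu=0,\qquad R'\mathcal L_Xg=0,\tag{7}$$

and on the horizon

$$Bu(\nu,\nu)=(-\Delta_H+K)u.\tag{8}$$

The kernel of $S$ is spanned by $N$. Indeed, a solution of $Su=0$ extends smoothly to $H$ along geodesics. It vanishes there by (5) and (8). Then $\partial_\nu u$ is constant on $H$, and $u$ is determined by this constant.

Define

$$T(e)=\frac12\int_\Sigma\frac{|e|^2-({\rm tr}\,e)^2}{N}.$$

**Lemma.** *Let $e$ be smooth off $H$, with $\int|e|^2/N<\infty$ and $R'e=0$. Then $T(e)\ge0$, with equality only if $e=2NSu$ for some function $u$.*

For $u$ with compact support off $H$ we have

$$2T(e,NSu)=\int e\cdot Bu=\int u\,R'e=0.$$

By (7) the same holds with $NSu$ in place of $e$. Hence $T(e)=T(e-NSu)$. The trace of $e-NSu$ is ${\rm tr}\,e-N\Delta u$.

The functions $N\Delta u$ are dense in $L^2(N^{-1})$. To see this, let $F$ be orthogonal to all of them, so that $\int F\Delta u=0$. This relation extends to all compactly supported odd $u$, since a logarithmic cutoff on $\epsilon^2<x<\epsilon$ changes $\Delta u$ by $o(1)$ in $L^2(N)$. The odd extension of $F$ is therefore harmonic on the double. For a cutoff $\chi(\rho/R)$,

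$$\int\chi^2|\nabla F|^2\le4\int F^2|\nabla\chi|^2\le C\int_{\rho>R}F^2/N\to0 .$$

Thus $F=0$.

Choosing $N\Delta u_j\to{\rm tr}\,e$ gives $2T(e)=\lim\int|e-NSu_j|^2/N\ge0$. In the case of equality, $NSu_j\to e$ in $L^2_{\rm loc}$. The operator $S$ controls the full Hessian up to lower order terms and has finite-dimensional kernel, so its range is closed. This proves the Lemma. It applies equally to $\hat\Sigma$.

### B. Second variation of the action

A static perturbation of $M$ is a tensor $\gamma=h+2Nn\,d\tau^2$ independent of $\tau$. We divide integrals over $M$ by the period of $\tau$, so that $\int_M=\int_\Sigma N$. The second variation of $-\int_M R$ is

$$Q(\gamma)=\int_M\Big[\tfrac12|\nabla\gamma|^2-R_{acbd}\gamma^{ab}\gamma^{cd}-|{\rm div}\,\gamma|^2+{\rm div}\,\gamma\cdot\nabla{\rm tr}\,\gamma-\tfrac12|\nabla{\rm tr}\,\gamma|^2\Big].$$

It is a bounded quadratic form on the Hilbert space $\mathcal H$ of static perturbations with

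$$\|\gamma\|^2=\int_M\big(|\nabla\gamma|^2+\ell^{-2}|\gamma|^2\big)<\infty .$$

For complex fields we use the Hermitian extension.

We call a smooth field with compact support off $H\cup A$ a *test field*. Test fields are dense in $\mathcal H$, by a cutoff at infinity and logarithmic cutoffs at the codimension-two surfaces $H$ and $A$. Identities between continuous forms can therefore be checked on test fields, where no boundary terms occur. In particular,

$$Q(\gamma,\mathcal L_Zg_M)=0\quad\text{whenever }\gamma,\ \mathcal L_Zg_M\in\mathcal H\text{ and }Z\text{ is smooth off }H\cup A.\tag{9}$$

We need three further identities.

*Conformal factor.* Let $\omega\gamma={\rm div}\,\gamma-\nabla{\rm tr}\,\gamma$. Then

$$Q(\psi g_M,\gamma)=\int_M\nabla\psi\cdot\omega\gamma,\qquad Q(\psi g_M)=-3\int_M|\nabla\psi|^2.$$

Let $P$ be the $L^2$ projection onto the closure of the gradients of compactly supported static functions. Maximizing over $\psi$ gives the bounded form

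$$\tilde Q(\gamma)=\sup_{\psi g_M\in\mathcal H} Q(\gamma+\psi g_M)=Q(\gamma)+\tfrac13\|P\omega\gamma\|_{L^2}^2.\tag{10}$$

*Weyl form.* For any metric $g_M$ built from (1), with arbitrary $U$ and $\sigma$,

$$-R\sqrt{g_M}=2\rho(\sigma_{\rho\rho}+\sigma_{zz})-2U_\rho+2\rho(U_\rho^2+U_z^2).$$

Only the last term contributes to the second variation. For test functions $p,\theta$ of $(\rho,z)$ this gives

$$Q\big(2p\,\bar g+2\theta(N^2d\tau^2-f^2d\phi^2)\big)=4\int_M|\nabla\theta|^2\ge0.\tag{11}$$

Cutoffs preserve this form of the tensor. Hence $Q\ge0$ on every bounded tensor of this form in $\mathcal H$.

*Splitting in $\phi$.* Write $(\hat h,w)=\hat h+2wf^2d\phi^2$ for a $\phi$-independent block-diagonal perturbation, and let $b$ be a vector field on the orbit space. We use the ADM decomposition with $\phi$ as the Euclidean time,

$$-\int R=\int d\phi\int_{\hat\Sigma}f\big(-\hat R+|\hat k|^2-({\rm tr}\,\hat k)^2\big),\qquad \hat k=\frac{\partial_\phi\hat g-\mathcal L_{\rm shift}\,\hat g}{2f}.$$

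The background has $\hat k=0$. Absorbing a positive constant into $\hat T$, we find for $m\neq0$

$$Q\big(e^{im\phi}[(\hat h,w)+2im\,b^\flat d\phi]\big)=Q(\hat h,w)+m^2\,\hat T(\hat h-\mathcal L_b\hat g).\tag{12}$$

For $m=0$ we find

$$Q\big((\hat h,w)+2b^\flat d\phi\big)=Q(\hat h,w)+\hat T(\mathcal L_b\hat g).\tag{13}$$

We call $(\hat h,w,b)$ *admissible* if it is smooth on $\hat\Sigma$ up to the boundary, decays exponentially with its derivatives, and satisfies $\hat h,w=O(f)$ and $b=O(f^2)$ at $A$. Cutoffs then converge in every term, so (12) holds for admissible data.

The $\phi$-independent action is linear in $f$, which multiplies $\hat R$. Hence, for tensors in $\mathcal H$,

$$Q(\hat h,w)=Q(\hat h,w')\qquad\text{if }\hat R'\hat h=0.\tag{14}$$

### C. Axisymmetric perturbations

Let $\gamma=(\hat h,w)+2b^\flat d\phi$ be a real test field. The second summand is $Q$-orthogonal to all block-diagonal $\phi$-independent tensors. Its contribution to (13) is non-negative by the Lemma and (7).

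Suppose that the orbit-space part $\bar h$ of $\hat h$ satisfies the linear condition of the even case of (6). The resulting $X$ is a smooth vector field on $M$. By (4), $\mathcal L_Xg_M=O(1/\rho)$ belongs to $\mathcal H$. We have

$$(\hat h,w)+\mathcal L_Xg_M=2p\,\bar g+2\theta N^2d\tau^2+2w'f^2d\phi^2 .$$

Adding $\psi g_M$ with $\psi=-(\theta+w')$ puts this tensor in the form (11). By (9) and (10), $\tilde Q(\gamma)\ge0$.

Thus $\tilde Q$ is non-negative on a subspace of codimension at most one of the axisymmetric test fields.

### D. Non-axisymmetric perturbations

Let $\gamma$ be a test field as in (12), with $m\neq0$. We show that $\tilde Q(\gamma)\ge0$. The forms on the right of (12) are real, so we may take $(\hat h,w,b)$ real.

*Step 1: the dual constraint.* The function $J=\hat R'\hat h$ has compact support, and $\int fJ=\int\hat h\cdot\hat Bf=0$. Let $\psi$ be the solution with finite Dirichlet integral of

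$$2\hat\Delta\psi=J,\qquad \psi|_A=0 .$$

It exists by the Lax–Milgram theorem, and is smooth and independent of $\tau$.

At large $\rho$ it satisfies $(N\psi_\rho)_\rho+(N\psi_z)_z=0$. The constant flux $\oint N\psi_\rho\,dz$ vanishes, because $\int^\infty d\rho/N=\infty$ and the Dirichlet integral is finite. Let $I(R)$ be the Dirichlet integral over $\rho>R$. Integration by parts and the Poincaré inequality on the $z$-circle give $I\le-CI'$. So $\psi$ tends exponentially to a constant $\psi_\infty$.

Now apply Green's identity to $\psi$ and the harmonic function $f$. Since $Nf_\rho\to1-\alpha\neq0$, the constant $\psi_\infty$ is a multiple of $\int fJ=0$. Therefore

$$(\hat h_1,w_1,b)=(\hat h+\psi\hat g,\ w+\psi/2,\ b)$$

is admissible, and $\hat R'\hat h_1=J-2\hat\Delta\psi=0$. These data describe $\gamma+\psi e^{im\phi}g_M$.

*Step 2: reduction to $m=1$.* The Lemma gives $\hat T(\hat h_1-\mathcal L_b\hat g)\ge0$. By (10) and (12),

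$$\tilde Q(\gamma)\ge Q(\hat h_1,w_1)+m^2\hat T\ \ge\ Q(\hat h_1,w_1)+\hat T=Q(\gamma_1).\tag{15}$$

Here $\gamma_1$ is the perturbation with the same data and $m=1$.

*Step 3: displacement of the axis.* For $m=1$ the axis can be moved by a gauge transformation. Let $X$ solve the odd case of (6) for the orbit-space part of $\hat h$. Put $X_1=\chi(\rho)X$, where $\chi$ has compact support and equals 1 for $\rho\le1$. Let $u=X_1(f)$, and consider

$$Z=e^{i\phi}\big(X_1+i(u/f)\,\partial_\phi\big).$$

Direct differentiation shows that $\mathcal L_Zg_M$ has the $m=1$ data

$$\big(\mathcal L_{X_1}\hat g,\ \ 0,\ \ X_1+\hat Y_u\big),\qquad \hat Y_u=f\nabla u-u\nabla f .$$

These data are admissible. Let $\hat x$ be the distance from $A$, so that $f=\hat x+O(\hat x^3)$. By parity $X=a\,\partial_{\hat x}+\hat x\,W+O(\hat x^2)$, with $W$ tangent to $A$. Near $A$ the tensor $\mathcal L_X\bar g$ is pure trace, and its mixed component gives $W+\nabla^{A}a=0$. Consequently

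$$\mathcal L_X\hat g=O(\hat x),\qquad X+\hat Y_u=\hat x\,(W+\nabla^Aa)+O(\hat x^2)=O(\hat x^2).$$

The tensor $\hat h_2=\hat h_1+\mathcal L_{X_1}\hat g$ still satisfies $\hat R'\hat h_2=0$. Using (9), (12) and the Lemma once more, we get

$$Q(\gamma_1)=Q(\gamma_1+\mathcal L_Zg_M)\ge Q(\hat h_2,w_1).\tag{16}$$

*Step 4: Weyl form.* Add to $(\hat h_2,w_1)$ the $\phi$-independent tensor $\mathcal L_{X-X_1}g_M\in\mathcal H$. This does not change $Q$. By (6) the result is $(\hat h_3,w_3)$, where

$$\hat h_3=2p\,\bar g+2\theta N^2d\tau^2,\qquad \hat R'\hat h_3=0 .$$

The function $\theta$ is smooth on $\hat\Sigma$, is $O(f)$ at $A$, and is $O(1/\rho)$ at infinity. Hence $(\hat h_3,-\theta)\in\mathcal H$, and (14) and (11) give

$$Q(\hat h_2,w_1)=Q(\hat h_3,w_3)=Q(\hat h_3,-\theta)\ge0 .$$

Together with (15) and (16), this proves $\tilde Q(\gamma)\ge0$.

Different azimuthal numbers are orthogonal for $\tilde Q$, and test fields with finitely many of them are dense. Combining this subsection with the previous one, we conclude that

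$$\tilde Q\ \text{ is not negative definite on any two-dimensional subspace of }\mathcal H.\tag{17}$$

### E. Positivity of the energy

It remains to show that the constraint removes the one possible negative direction. We impose the Hamiltonian constraint in the weak form

$$\int_\Sigma h\cdot Bu=0\quad\text{for all compactly supported smooth }u\text{ that are even in }x.\tag{18}$$

Integration by parts gives

$$\int_{x>\epsilon}(h\cdot Bu-u\,R'h)=\oint_{x=\epsilon}\big[u\,({\rm div}\,h-d\,{\rm tr}\,h)(\nu)-h(\nabla u,\nu)+{\rm tr}\,h\ \partial_\nu u\big].\tag{19}$$

So for smooth $h$, condition (18) says that $R'h=0$ and that $H$ remains minimal.

By Hardy's inequality at $H$, and by (4) at infinity, $\int_\Sigma\ell^{-2}|h|\le C\|\gamma\|$. Thus (18) extends to $u=1$ by a cutoff.

**Theorem 1.** *If $\gamma=h+2Nn\,d\tau^2\in\mathcal H$ satisfies (18), then $Q(\gamma)\ge0$.*

Let $u$ be even and constant outside a compact set. We vary the lapse by $u$ and then move its zero set back to $H$:

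$$\Lambda_u=2Nu\,d\tau^2-\mathcal L_{X_u}g_M,\qquad X_u=-\kappa^{-2}\chi Y_u .$$

Here $\chi$ is a compactly supported cutoff equal to 1 near $H$. Near $H$ the spatial part of $\Lambda_u$ is $2\kappa^{-2}NSu=O(x)$, and the lapse variation is $u-X_u(N)=O(x^2)$. At infinity $|\Lambda_u|=O(1/N)$. Thus $\Lambda_u\in\mathcal H$.

The static action is $-\int_\Sigma NR$. So, first for test fields and then for all $\gamma\in\mathcal H$,

$$Q(\gamma,\Lambda_u)=-\int_\Sigma h\cdot Bu.\tag{20}$$

Take $\gamma=\Lambda_{u'}$ in (20), and use ${\rm div}\,Bu=0$, equation (8), and $X_{u'}=u'\nu/\kappa$ on $H$. Then take $\gamma=\psi g_M$. The results are

$$Q(\Lambda_u,\Lambda_{u'})=-\frac2\kappa\int_H(\nabla u\cdot\nabla u'+Kuu'),\tag{21}$$

$$\int_M\nabla\psi\cdot\omega\Lambda_u=2\int_\Sigma\psi\,\Delta u.\tag{22}$$

In particular $P\omega\Lambda_1=0$ and $\tilde Q(\Lambda_1)=-8\pi/\kappa<0$. By (17), $\tilde Q$ has index exactly one on static perturbations.

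Let $\gamma$ satisfy (18), so that $Q(\gamma,\Lambda_u)=0$ for every $u$. For a compactly supported $u$, choose the constant $c$ such that $\int_HK(u+c)=0$. Then $\gamma+\Lambda_{u+c}$ is $\tilde Q$-orthogonal to $\Lambda_1$. By (17), (21) and (5),

$$0\le\tilde Q(\gamma+\Lambda_{u+c})\le Q(\gamma)+\tfrac13\|P\omega(\gamma+\Lambda_u)\|_{L^2}^2 .\tag{23}$$

The last term can be made arbitrarily small, because the fields $P\omega\Lambda_u$ are dense in the range of $P$. Indeed, let $\nabla\psi$ in this range be orthogonal to all of them. By (22), the even extension of $\psi$ is harmonic on the double of $\Sigma$. Its Dirichlet integral is finite, since $N\to\infty$. The double is parabolic, since $\int^\infty d\rho/f=\infty$. Hence $\psi$ is constant. Now (23) proves Theorem 1.

Consider smooth linearized initial data $(h,k)$ on $\Sigma$ that satisfy the constraints. Choose the gauge in which $H$ remains minimal and $h(\nu,\cdot)=0$ on $H$; this is possible by (5). Assume that $h\in\mathcal H$ and $\int N|k|^2<\infty$. The canonical energy [7,8] is given by

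$$16\pi\mathcal E=Q(h)+T(2Nk).$$

By (7), the momentum constraint ${\rm div}(k-g\,{\rm tr}\,k)=0$ implies $R'(Nk)=0$. Theorem 1 and the Lemma then show that both terms are non-negative. Thus

$$\mathcal E\ge0 .$$

## IV. Stability of CS black holes

A *growing mode* is a solution of the linearized vacuum equations in the exterior of the form

$$e^{st}\big(-2Nn\,dt^2+2\beta\,dt+h\big),\qquad {\rm Re}\,s>0,\tag{24}$$

where $n,\beta,h$ are complex and independent of $t$. We require that it extend smoothly to the future horizon, though not necessarily to the bifurcation sphere. At infinity we require only that its frame components, and each of their derivatives, be bounded by some power of $\rho$.

**Theorem 2.** *For every $0<\mu<\pi$, each growing mode is the Lie derivative of the background along a vector field of the form $e^{st}\xi$, with $\xi$ independent of $t$.*

### A. Large distance asymptotics

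We first show that the mode decays rapidly in a suitable gauge. Let $\Phi$ be the frame components of a tensor proportional to $e^{st}$. At large $\rho$ the wave operator, with or without curvature terms, acts as

$$\mathcal P\Phi=-N^{-1}{\rm div}(N\nabla\Phi)+s^2N^{-2}\Phi+O(\ell^{-1})\,(\nabla\Phi,\,N^{-1}\Phi)+O(\ell^{-2})\,\Phi .$$

Let $\varpi$ be a weight with $|\nabla\varpi|\le C\varpi/\ell$. Since $N/\ell\to0$, all error terms can be absorbed. For $\Phi$ supported in $\rho>R(C,s)$ we obtain

$${\rm Re}\int N\varpi^2\,\bar s\,\bar\Phi\cdot\mathcal P\Phi\ \ge\ c\int N\varpi^2\big(|\nabla\Phi|^2+N^{-2}|\Phi|^2\big).\tag{25}$$

Take $\varpi=\rho^{-k}$ with $k$ large. The Lax–Milgram theorem gives a gauge vector that puts the mode in harmonic gauge at large $\rho$. It is polynomially bounded by local elliptic estimates, and we cut it off at smaller $\rho$.

The transformed mode obeys $\mathcal P\Phi=0$ at large $\rho$. Apply (25) to its cutoff with

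$$\varpi=\min\big(\rho^j,\ R_1^{\,j+k}\rho^{-k}\big),$$

increasing $k$ if necessary, and let $R_1\to\infty$. Since $j$ is arbitrary, the mode and its derivatives decay faster than any power of $\rho$.

### B. Behavior at the horizon

Regular coordinates at the future horizon are $v=t+\kappa^{-1}\ln x$, $r=x^2$, and coordinates on $H$, labelled by $I,J$. Put $\lambda=s/\kappa$. The mode is $e^{sv}$ times a smooth tensor in these coordinates. Therefore

$$h_{xx}=x^{\lambda-2}(a+\dots),\qquad h_{xI}=x^{\lambda-1}(j_I+\dots),\qquad h_{IJ}=x^\lambda(c_{IJ}+\dots),$$

where the dots denote $x^2$ times smooth functions of $x^2$. Up to constant factors, $a$ and $j_I$ are the $vv$ and $vI$ components on the horizon. The coefficient of $x^{\lambda-2}$ in the constraint $R'h=0$ reads

$$(-\Delta_H+\lambda K)\,a=(\lambda-1)(\lambda\,{\rm tr}\,c-2\,{\rm div}\,j).\tag{26}$$

The operator on the left is invertible, because $K>0$ and ${\rm Re}\,\lambda>0$.

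Take a function $p$ and a vector field $W$ on $H$. The regular gauge vector $e^{sv}(2p\,\partial_r+W)$, cut off away from $H$, produces the changes

$$j\to j+\nabla p+\lambda W,\qquad {\rm tr}\,c\to{\rm tr}\,c+2\,{\rm div}\,W+2Kp .$$

Solve

$$(-\Delta_H+\lambda K)\,p={\rm div}\,j-\tfrac12\lambda\,{\rm tr}\,c,\qquad W=-(j+\nabla p)/\lambda .$$

In the new gauge $j=0$ and ${\rm tr}\,c=0$. Then (26) gives $a=0$.

With $\delta={\rm Re}\,\lambda>0$, we now have

$$h,\ n/N=O(x^\delta),\qquad \beta=O(x^{\delta+1}),\qquad ({\rm div}\,h-d\,{\rm tr}\,h)(\nu)=O(x^{\delta+1}),\tag{27}$$

and each derivative costs at most one power of $x$. So $\gamma=h+2Nn\,d\tau^2$ lies in $\mathcal H$. The boundary term in (19) tends to zero, so (18) holds.

### C. Absence of growing modes

The quadratic part of the Lorentzian ADM action is proportional to

$$\int dt\,\big[T(\dot h-\mathcal L_\beta g)-Q(\gamma)\big].$$

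Put $e=sh-\mathcal L_\beta g$. In terms of the bilinear forms, the field equations for (24) are

$$Q(\gamma,\gamma')+s\,T(e,h')=0,\qquad T(e,\mathcal L_{\beta'}g)=0,\tag{28}$$

for all $\gamma'$ and $\beta'$ with compact support off $H$.

By (27) and the rapid decay, cutoffs allow us to take for $\gamma'$ and $\beta'$ the complex conjugates of $\gamma$ and $\beta$. Since $h=(e+\mathcal L_\beta g)/s$, we obtain for the Hermitian forms

$$Q(\gamma)+\frac{s}{\bar s}\,T(e)=0 .$$

Apply Theorem 1 and the Lemma to real and imaginary parts, noting that $R'e=0$. They give $Q(\gamma)\ge0$ and $T(e)\ge0$. For ${\rm Re}\,s>0$ the number $s/\bar s$ is not a negative real. Thus $T(e)=0$, and $e=2NSu$ for some function $u$.

The vector field $e^{st}[(u/N)\partial_t+X]$ generates a mode with

$$h=\mathcal L_Xg,\qquad \beta=sX-Y_u,\qquad n=su+X(N).$$

For $X=(\beta+Y_u)/s$, equation (7) shows that it reproduces the given $h$ and $\beta$. The remainder is a pure lapse perturbation $n'$. It satisfies $Bn'=0$ by (28), hence $Sn'=0$, and so $n'$ is a multiple of $N$. This is generated by a multiple of $e^{st}\partial_t$. Theorem 2 is proved.

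### D. Static deformations

**Corollary.** *Let $\gamma$ be a smooth solution of the linearized vacuum equations on $M$, polynomially bounded together with its derivatives. Then each of its Fourier components that depends on $\phi$ or $\tau$ is pure gauge off $H\cup A$.*

Consider a component proportional to $e^{im\phi}$ with $m>0$; negative $m$ follows by conjugation. The substitution $\phi=-i\hat t$ turns it into a solution proportional to $e^{m\hat t}$ on the dual black hole. The smooth coordinates $\hat xe^{\pm i\phi}$ at the axis become the Kruskal coordinates $\hat xe^{\pm\hat t}$, so this solution is regular at the dual future horizon. It is a growing mode with $s=m$, and Theorem 2 applies with parameter $\pi-\mu$. For dependence on $\tau$ we apply Theorem 2 to the original black hole in the same way.

In particular, the CS black hole has no non-axisymmetric static deformations at first order.

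## V. Discussion

We have shown that the CS black hole has non-negative canonical energy and no growing modes, whatever the ratio of its mass to the compactification radius. Its Euclidean action has exactly one static negative direction once the conformal factor is eliminated. The existence of a negative mode was known from [6]. Here the Hamiltonian constraint prevents it from producing a Lorentzian instability.

The instability conjectured in [3] therefore does not occur as a growing mode. The energy argument behind it compares solutions with equal area and different $L$. These have different $\mu$, hence different Kasner exponents, and the variation $\delta U\simeq\delta\alpha\ln\rho$ has infinite norm. Theorem 2 allows perturbations that do not decay at infinity, so it also excludes an exponentially growing change of the size of the compact dimension.

The effect found in [5] is not a growing mode either. For linearized data with angular momentum $\mathcal J$, the Cauchy–Schwarz inequality on the tori of constant $\rho$ gives

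$$\int N|k|^2\ge c\,\mathcal J^2\int^\infty\rho^{4\alpha-3}\,d\rho .$$

For $\mu\ge\pi/2$, rotating data thus lie outside the finite-energy class. Their evolution is not determined by our results.

Our analysis is linear, and we have not proved decay in time. It concerns one black hole per period, with perturbations of the same period. For several black holes per period the doubled orbit space has positive genus, and problem (6) acquires further obstructions. We make no stability claim in that case.
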